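\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pd}{\partial}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Lam}{Lam}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[The Dirichlet problem in high dimensions]
{The Dirichlet problem for real elliptic operators in divergence form
has no dimension-free exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\kappa<1$ and $0<\alpha<\frac2\pi\arcsin\kappa$. For every large $n$ we
construct a real, $t$-independent matrix $A$ with $\nor{A-I}\leq\kappa$ such that
the Dirichlet problem for $-\divg(A\nabla)$ in $\R^{n+1}_+$ is not solvable in
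$L^p$ for any $p\leq\exp(n^\alpha)$. Hence the exponent in the theorem of Hofmann,
Kenig, Mayboroda and Pipher grows at least like a stretched exponential of the
dimension, however close to the Laplacian the operators are required to be. For
symmetric matrices, $p=2$ works in all dimensions.
\end{abstract}

\maketitle

\section{Motivation}
\label{motivation}

Dragi\v{c}evi\'c and Volberg \cite{DV} proved a bilinear estimate for the semigroup
generated by $\divg(A\nabla)-V$, where $A$ is any real accretive matrix and
$V\geq0$. It holds for all $1<p<\infty$, its constant is independent of the
dimension, and the antisymmetric part of $A$ does not affect it. Carbonaro and
Dragi\v{c}evi\'c \cite{CD} later extended it to $p$-elliptic complex matrices. One
would like to know how much of the $L^p$ theory of real nonsymmetric operators is
dimension-free in this way. In particular, one would like to know this for the part
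of the theory that rests on the solution of Kato's problem \cite{AHLMT}.

The central result in that part concerns the Dirichlet problem in a half-space, with
coefficients independent of the transversal variable $t$. For symmetric $A$,
Jerison and Kenig \cite{JK} solved it in $L^2$, in every dimension and for every
ellipticity ratio. Solvability in $L^2$ survives $t$-independent perturbations
which are small in $L^\infty$, where smallness may depend on the dimension
\cite{FJK,AAH}. For real nonsymmetric $A$ the problem is solvable in $L^p$ for some
finite $p$. This is due to Kenig, Koch, Pipher and Toro \cite{KKPT} in the plane,
and to Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} in higher dimensions. The
latter proof uses the Kato estimate and gives an exponent depending on the dimension
and the ellipticity. Planar examples in \cite{KKPT} show that the dependence on the
ellipticity is necessary: in them $p$ becomes large together with the antisymmetric
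part of $A$.

We show that the dependence on the dimension is necessary too, and that it is
severe. It is present in every neighbourhood of the identity matrix, and even for
the Laplacian with a divergence-free drift.

The construction uses several known ideas. Elliptic measures that resemble Riesz
products go back to Modica and Mortola \cite{MM}, whose coefficients oscillate
faster and faster as $t\to0$; see also \cite{CFK}, and \cite{DGMQ,MP} for recent
work. Our coefficients cannot depend on $t$, and the factors of our products come
from boundary layers in periodic homogenization \cite{BLP,GM}. The growth in the
dimension is caused by the unboundedness of triangular factorization. This is
closely related to the mechanism of McIntosh's counterexample to the abstract Kato
conjecture \cite{Mc}, and to the dimensional growth in the vector Carleson embedding
\cite{NPTV}. Finally, the passage from a large square function to an exponentially
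large $p$ was suggested by the theory of exponentials of BMO martingales \cite{Ka}.

\section{Elliptic operators in a half-space}
\label{elliptic}

Points of $\R^{n+1}_+$ are written as $(x,t)$, with $x\in\R^n$ and $t>0$. The unit
vectors in the directions $x_1,\dots,x_n,t$ are $e_1,\dots,e_n,e_0$, and $\nabla$ is
the gradient in all variables. Let $A=A(x)$ be a real measurable
$(n+1)\times(n+1)$ matrix function on $\R^n$ such that, for some $\kappa<1$,
\begin{equation}
\label{close}
\nor{A(x)-I}\leq\kappa\qquad\text{for all }x\in\R^n.
\end{equation}
Here $\nor{\cdot}$ is the operator norm. In particular
$A\xi\cdot\xi\geq(1-\kappa)|\xi|^2$. Put
$$
Lu:=-\divg(A\nabla u).
$$
For $f\in C_c(\R^n)$ let $u_f$ be the integral of $f$ against the elliptic measure
of $L$. It is a bounded weak solution of $Lu=0$ in $\R^{n+1}_+$, continuous up to
the boundary and equal to $f$ there, and it is nonnegative if $f$ is. The Dirichlet
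problem is \emph{solvable in $L^p$} if the nontangential maximal function of $u_f$
has $L^p$ norm at most $C\nor{f}_p$, for all such $f$; see \cite{Ke}. This implies
\begin{equation}
\label{dirichlet}
\sup_{t>0}\nor{u_f(\cdot,t)}_p\leq C\nor{f}_p\qquad\text{for all }f\in C_c(\R^n).
\end{equation}
Our main result denies even this weaker estimate.

\begin{thm}
\label{main}
Let $0<\kappa<1$ and $0<\alpha<\frac2\pi\arcsin\kappa$. For every
$n\geq n_0(\kappa,\alpha)$ there is a real matrix function $A$ satisfying
\eqref{close} for which \eqref{dirichlet} fails, with any constant $C$, whenever
$$
1\leq p\leq\exp(n^\alpha).
$$
One may take $A$ smooth away from the origin and equal to $I$ outside the unit ball.
\end{thm}

Let $p(n,\kappa)$ be the infimum of those $p$ for which the Dirichlet problem is
solvable in $L^p$ for all $A$ with \eqref{close}. By \cite{HKMP} it is finite.
Theorem \ref{main} gives
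$$
\liminf_{n\to\infty}\frac{\log\log p(n,\kappa)}{\log n}\geq\frac2\pi\arcsin\kappa .
$$
We prove no upper bound for $p(n,\kappa)$ and do not claim that this rate is
optimal.

The symmetric part of $A$ can be made equal to the identity, at the price of a
smaller $\alpha$.

\begin{thm}
\label{drift}
Let $0<\kappa<1$ and $0<\alpha<\frac2\pi\arcsin(\kappa^2/12)$. The conclusion of
Theorem \ref{main} holds with $A=I+T$, where $T(x)$ is antisymmetric and
$\nor{T(x)}\leq\kappa$.
\end{thm}

For the operators of Theorem \ref{drift}, the bilinear embedding of \cite{DV} holds
with the very constant that it gives for the Laplacian. Thus the dimension-free
behaviour of the semigroup does not carry over to the boundary value problem.

\section{Laminates}
\label{laminates}

Let $\T=\R/2\pi\mathbb{Z}$. Lebesgue measure $|\cdot|$ on every torus is normalized
to have mass one. A \emph{grid} on $\T^r$ is the family of open dyadic cubes of side
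$2\pi2^{-j}$, for some $j\geq1$. A \emph{step function} is constant on each cube of
a grid, and a \emph{grid set} is a union of cubes of a grid. A real matrix $B$ is
\emph{elliptic} if $B\xi\cdot\xi>0$ for $\xi\neq0$. We write $v\otimes w$ for the
matrix $[v_iw_j]$, and we set
$$
s(y):=\sgn(\sin y),\qquad y\in\T.
$$

Most of the work is done in the slab $\Omega=\T^n\times(0,1)$. Let $A$ be bounded
and uniformly elliptic on $\T^n$ and let $f\in C^\infty(\T^n)$. Take the solution
$u\in H^1(\Omega)$ of $\divg(A\nabla u)=0$ with $u(\cdot,0)=f$ and $u(\cdot,1)=0$,
and define
$$
J_A(f):=\int_\Omega u .
$$
This is a linear functional of $f$. If $A$ is constant and $f=1$, then $u=1-t$, so
$J_A(1)=1/2$.

Let $1\leq k\leq n$. Suppose that $B$ is a step function on $\T$ with elliptic
values, whose $(k,k)$ entry is a constant $b$. With $\av{\cdot}$ denoting the mean
over $\T$, put
\begin{equation}
\label{lam}
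\Lam_kB:=\av{B}-\frac1b\Big(\av{Be_k\otimes B^Te_k}-\av{Be_k}\otimes\av{B^Te_k}\Big).
\end{equation}
This matrix is again elliptic. Indeed, choose the function $\chi$ of mean zero for
which $e_k\cdot B(\xi+\chi e_k)$ is constant. Then
$(\Lam_kB)\xi\cdot\xi=\av{B(\xi+\chi e_k)\cdot(\xi+\chi e_k)}$.

We will use the lamination theorem of Murat and Tartar, together with the locality
of $H$-convergence; see \cite{MT,T}. In our setting it reads as follows.

\medskip
\noindent{\bf Lamination theorem.}
{\it Let $B(x,y)$ be a step function on $\T^n\times\T$ with elliptic values, whose
$(k,k)$ entry does not depend on $y$. Let $\bar A(x)=\Lam_kB(x,\cdot)$. For fixed
boundary data, the solutions in $\Omega$ for the coefficients $B(x,Mx_k)$ converge
weakly in $H^1(\Omega)$, as $M\to\infty$, to the solution for $\bar A$.}
\medskip

Frequencies $M$ will always be powers of two, so that $B(x,Mx_k)$ is a step function
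of $x$.

If the boundary data oscillate along with the coefficients, a boundary layer
appears. We need it only for the $2\times2$ matrices
$$
P_\gamma(y):=\begin{bmatrix}a&0\\ \gamma s(y)&1\end{bmatrix},
\qquad 0<a\leq1,\quad 0\leq\gamma\leq\sqrt a,
$$
acting in the variables $(y,t)\in\T\times(0,\infty)$. We regard $a$ as fixed. Note
that $P_\gamma\xi\cdot\xi\geq a|\xi|^2/2$.

\begin{lema}
\label{cell}
For each $g\in C^\infty(\T)$ there are a number $\nu_\gamma(g)$ and a weak solution
$\Phi$ of $\divg(P_\gamma\nabla\Phi)=0$ in $\T\times(0,\infty)$, with
$\Phi(\cdot,0)=g$, which have the following properties.
\begin{enumerate}
\item[(i)] For some $c,C>0$ depending only on $a$,
$$
\int_0^\infty\!\!\int_\T e^{ct}\big(|\Phi-\nu_\gamma(g)|^2+|\nabla\Phi|^2\big)\,dy\,dt
\leq C\nor{g}_{H^{1/2}}^2 .
$$
\item[(ii)] The functional $\nu_\gamma$ is a probability measure on $\T$ without
atoms.
\item[(iii)] There is $\gamma_0=\gamma_0(a)\in(0,\sqrt a\,]$ such that
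$\int\cos y\,d\nu_\gamma(y)\geq\gamma/2$ for $0\leq\gamma\leq\gamma_0$.
\end{enumerate}
\end{lema}

The proof is in Section \ref{layers}.

A \emph{tower} of height $r$ consists of directions
$k_1,\dots,k_r\in\{1,\dots,n\}$ and step functions $B_j$ on $\T^j$, $0\leq j\leq r$,
whose values are elliptic $(n+1)\times(n+1)$ matrices. Thus $B_0$ is a constant. For
$j\geq1$ and $y'\in\T^{j-1}$ we require that the $(k_j,k_j)$ entry of
$B_j(y',\cdot)$ be constant and that
$$
\Lam_{k_j}B_j(y',\cdot)=B_{j-1}(y').
$$
A grid set $E\subset\T^r$ is \emph{biased}, with parameters
$\gamma_1,\dots,\gamma_r$, if the following holds for all $y\in E$ and all $j$: the
$2\times2$ submatrix of $B_j(y_1,\dots,y_{j-1},\cdot)$ belonging to the directions
$e_{k_j},e_0$ equals $P_{\gamma_j}(\cdot)$. In that case we write
$\nu=\nu_{\gamma_1}\otimes\dots\otimes\nu_{\gamma_r}$.

\subsection{Setup of the proof}
Both theorems will be derived from three propositions. The first says that $\nu$
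plays the role of the elliptic measure of a tower.

\begin{prop}
\label{product}
Let $E$ be a biased set for a tower of height $r$, with $\nu(E)>0$. Then there are a
step function $A$ on $\T^n$, all of whose values are values of $B_r$, and
$f\in C^\infty(\T^n)$ with $0\leq f\leq1$, such that
$$
J_A(f)\geq\frac14\,\nu(E)\qquad\text{and}\qquad\int_{\T^n}f\leq2|E|.
$$
\end{prop}

The second provides towers for which $\nu$ is very far from Lebesgue measure.

\begin{prop}
\label{tower}
Let $0<\kappa<1$ and $0<\beta<1/2$ satisfy $\sin\pi\beta<\kappa$, and let
$a=\cos\pi\beta$. There are $c>0$ and $d_0$ with the following property. If
$d\geq d_0$, $n\geq2d$ and $\delta=\exp(-cd^{2\beta})$, then for every $m\geq1$ there
are a tower with $\nor{B_r-I}\leq\kappa$ and a biased set $E$ such that
$$
|E|\leq\delta^m\qquad\text{and}\qquad\nu(E)\geq(1-2\delta)^m .
$$
\end{prop}

The third turns a sequence of periodic examples into a single operator.

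\begin{prop}
\label{glue}
Let $\mathcal C$ be a closed convex set of real matrices with
$I\in\mathcal C\subset\{B:\nor{B-I}\leq\kappa\}$, where $\kappa<1$, and let
$1\leq p_0<\infty$. Suppose that $A_m:\T^n\to\mathcal C$ and $f_m\in C^\infty(\T^n)$
satisfy $0\leq f_m\leq1$ and
\begin{equation}
\label{blowup}
\frac{J_{A_m}(f_m)}{\nor{f_m}_{L^{p_0}(\T^n)}}\longrightarrow\infty .
\end{equation}
Then there is $A:\R^n\to\mathcal C$, smooth away from the origin and equal to $I$
outside the unit ball, for which \eqref{dirichlet} fails for all $1\leq p\leq p_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\beta\in(\alpha/2,1/2)$ with $\sin\pi\beta<\kappa$, and let
$d=\lfloor n/2\rfloor$. Take $\delta$ from Proposition \ref{tower} and set
$p_0=1/\delta$. If $n$ is large, then $p_0\geq\exp(n^\alpha)$ and
$\delta\leq e^{-5}$. For each $m$, Propositions \ref{product} and \ref{tower} give a
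step function $A_m$ satisfying \eqref{close} and a smooth $0\leq f_m\leq1$ with
$$
J_{A_m}(f_m)\geq\tfrac14(1-2\delta)^m\geq\tfrac14e^{-4\delta m},
\qquad
\nor{f_m}_{p_0}\leq(2\delta^m)^\delta\leq2e^{-5\delta m}.
$$
So \eqref{blowup} holds, and Proposition \ref{glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
Let $\kappa'=\kappa^2/12$, and let $A$ be a step function on $\T^n$ with
$\nor{A-I}\leq\kappa'$. We approximate $A$ by matrices of the form $I+T$ in a higher
dimension. Write
$$
A':=\frac{A}{1-\kappa'}=I+T_0+R^2,
$$
where $T_0$ is antisymmetric and $R$ is symmetric and nonnegative. Then
$\nor{T_0}\leq2\kappa'$ and $\nor{R}^2\leq3\kappa'$. Let $r_1,\dots,r_{n+1}$ be the
columns of $R$, so that $R^2=\sum_ir_i\otimes r_i$.

Introduce $n+1$ new periodic variables $z_i$, with unit vectors $e_i'$. For
$0\leq j\leq n+1$ define the following matrices of size $2n+2$:
$$
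C_j(x,y_1,\dots,y_j):=I+T_0+\sum_{i>j}r_i\otimes r_i
+\sum_{i\leq j}s(y_i)\,(r_i\otimes e_i'-e_i'\otimes r_i).
$$
We have $C_je_j'=e_j'+s(y_j)r_j$ and $C_j^Te_j'=e_j'-s(y_j)r_j$. By \eqref{lam},
laminating $C_j$ in the variable $y_j$ and the direction $e_j'$ gives $C_{j-1}$.
Moreover $C_0=A'\oplus I$, while $C_{n+1}-I$ is antisymmetric with norm at most
$2\kappa'+\sqrt{3\kappa'}\leq\kappa$.

Substitute $y_i=M_iz_i$ in $C_{n+1}$, and let $f$ depend on $x$ only. By the
lamination theorem, the corresponding value of $J$ tends to $J_{C_0}(f)=J_A(f)$ when
we let first $M_{n+1}$, then $M_n$, and finally $M_1$ tend to infinity.

Apply this to the pairs $(A_m,f_m)$ from the preceding proof, constructed for
$\kappa'$ and for some $\alpha'$ with $\alpha<\alpha'<\frac2\pi\arcsin\kappa'$. We
obtain \eqref{blowup} in dimension $2n+1$, with $p_0\geq\exp(n^{\alpha'})$ and with
matrices in $\mathcal C=\{I+T: T^T=-T,\ \nor T\leq\kappa\}$. An idle variable gives
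the same in dimension $2n+2$. Since $n^{\alpha'}\geq(2n+2)^\alpha$ for large $n$,
Proposition \ref{glue} completes the proof.
\end{proof}

The three propositions are proved in Sections \ref{layers}, \ref{construction} and
\ref{gluing}.

\section{Boundary layers: proof of Proposition \ref{product}}
\label{layers}

\begin{proof}[Proof of Lemma \ref{cell}]
Let $\mathcal V$ be the Hilbert space of functions on $\T\times(0,\infty)$ with
gradient in $L^2$ and zero trace at $t=0$. The Lax--Milgram lemma gives a unique
$\Phi$ with trace $g$ and $\nabla\Phi\in L^2$ such that
\begin{equation}
\label{weak}
\iint P_\gamma\nabla\Phi\cdot\nabla\psi=0\qquad\text{for all }\psi\in\mathcal V,
\end{equation}
and $\nor{\nabla\Phi}_2\leq C\nor g_{H^{1/2}}$.

(i) Let $\mathcal E(\tau)=\iint_{t>\tau}|\nabla\Phi|^2$, and let $\mu_\tau$ be the
mean of $\Phi$ over $\T\times(\tau,\tau+1)$. Use \eqref{weak} with
$\psi=\min\{(t-\tau)^+,1\}(\Phi-\mu_\tau)$. The Poincar\'e inequality gives
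$\mathcal E(\tau+1)\leq C(\mathcal E(\tau)-\mathcal E(\tau+1))$, so $\mathcal E$
decays exponentially. By the Poincar\'e inequality again, $\mu_\tau$ converges
exponentially to a limit $\nu_\gamma(g)$. Both (i) and the bound
$|\nu_\gamma(g)|\leq C\nor g_{H^{1/2}}$ follow.

(ii) Testing with $(\Phi-\max g)^+$ and $(\min g-\Phi)^+$ shows that
$\min g\leq\Phi\leq\max g$. Hence the linear functional $\nu_\gamma$ is a probability
measure. For any $y_0$ there are smooth $g\geq0$ with $g(y_0)=1$ and arbitrarily
small $H^{1/2}$ norm, so there are no atoms.

(iii) Test functions that depend only on $t$ show that
$\int_\T(\gamma s\,\pd_y\Phi+\pd_t\Phi)\,dy=0$ for almost every $t$. Integration in
$t$ gives
$$
\nu_\gamma(g)=\int_\T g-\gamma\int_0^\infty\!\!\int_\T s\,\pd_y\Phi\,dy\,dt .
$$
Take $g=\cos y$. For $\gamma=0$ the solution is $\Phi_0=e^{-t\sqrt a}\cos y$. Testing
with $\Phi-\Phi_0$ gives $\nor{\nabla(\Phi-\Phi_0)}_2\leq C\gamma$. Since the decay
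in (i) is uniform in $\gamma$, we conclude that $\pd_y\Phi\to\pd_y\Phi_0$ in $L^1$ as
$\gamma\to0$. Therefore
$$
\lim_{\gamma\to0}\frac{\nu_\gamma(\cos)}\gamma
=\int_0^\infty e^{-t\sqrt a}\,dt\int_\T|\sin y|\,dy=\frac2{\pi\sqrt a}>\frac12.
\qedhere
$$
\end{proof}

The next lemma allows us to remove the finest scale of a tower.

\begin{lema}
\label{twoscale}
Let $B$ and $\bar A$ be as in the lamination theorem, and let $A_M(x)=B(x,Mx_k)$. Let
$\varphi\in C^\infty(\T^n)$ and $g\in C^\infty(\T)$. Suppose that $B(x,y)=B^*(y)$ for
all $x$ near the support of $\varphi$, and that the submatrix of $B^*$ belonging to
$e_k,e_0$ is $P_\gamma$. Then
$$
\lim_{M\to\infty}J_{A_M}\big(\varphi(x)g(Mx_k)\big)=\nu_\gamma(g)\,J_{\bar A}(\varphi).
$$
\end{lema}

\begin{proof}
Take $\Phi$ from Lemma \ref{cell} and put
$$
W(x,t)=\Phi(Mx_k,Mt)-\nu_\gamma(g),\qquad\eta(x,t)=(1-t)\varphi(x).
$$
By Lemma \ref{cell}(i) and a change of variables,
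\begin{equation}
\label{thin}
\nor{W}_{L^2(\Omega)}+\nor{t\nabla W}_{L^2(\Omega)}=O(M^{-1/2}).
\end{equation}
The field $B^*(Mx_k)\nabla W$ depends only on $(x_k,t)$. Its components along $e_k$
and $e_0$ are those of $M(P_\gamma\nabla\Phi)(Mx_k,Mt)$. It is therefore
divergence-free in $\Omega$. Also, it coincides with $A_M\nabla W$ near the support
of $\eta$. So for $\psi\in H^1_0(\Omega)$ we have
$\int A_M\nabla W\cdot\nabla(\eta\psi)=0$, and consequently
$$
\int_\Omega A_M\nabla(\eta W)\cdot\nabla\psi
=\int_\Omega W\,A_M\nabla\eta\cdot\nabla\psi-\int_\Omega\psi\,A_M\nabla W\cdot\nabla\eta .
$$
By \eqref{thin} and Hardy's inequality $\nor{\psi/t}_2\leq2\nor{\pd_t\psi}_2$, the
right-hand side is $O(M^{-1/2})\nor{\nabla\psi}_2$.

Let $u_M$ and $v_M$ be the solutions for $A_M$ with the data $\varphi(x)g(Mx_k)$ and
$\nu_\gamma(g)\varphi(x)$, respectively. The function $u_M-v_M-\eta W$ lies in
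$H^1_0(\Omega)$. Using it as $\psi$, we see that its $H^1$ norm is $O(M^{-1/2})$.
Together with \eqref{thin} this gives $u_M-v_M\to0$ in $L^2(\Omega)$. The lamination
theorem gives $\int v_M\to\nu_\gamma(g)J_{\bar A}(\varphi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Choose a grid so fine that $E$ is a union of its cubes, up to faces of cubes, and
that all $B_j$ are constant on its cubes. The faces are $\nu$-null by Lemma
\ref{cell}(ii). For $\mathbf M=(M_1,\dots,M_r)$ write
$$
y_{\mathbf M}(x)=(M_1x_{k_1},\dots,M_rx_{k_r}),\qquad A_{\mathbf M}=B_r\circ y_{\mathbf M}.
$$
Let $F(y)=\prod_jg_j(y_j)$ be smooth and compactly supported in one cube of $E$.

Fix $M_1,\dots,M_{j-1}$ and consider
$$
B(x,y)=B_j(M_1x_{k_1},\dots,M_{j-1}x_{k_{j-1}},y),\qquad
\varphi(x)=\prod_{i<j}g_i(M_ix_{k_i}).
$$
Near the support of $\varphi$ the first $j-1$ arguments of $B_j$ stay in one cube.
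As $E$ is biased, Lemma \ref{twoscale} applies with $k=k_j$, $g=g_j$ and
$\gamma=\gamma_j$. It replaces $B_j$ by $B_{j-1}$ and the last factor of the data by
$\nu_{\gamma_j}(g_j)$. Doing this for $j=r,r-1,\dots,1$, we get
\begin{equation}
\label{iterated}
\lim_{M_1\to\infty}\cdots\lim_{M_r\to\infty}J_{A_{\mathbf M}}(F\circ y_{\mathbf M})
=J_{B_0}(1)\int F\,d\nu=\frac12\int F\,d\nu .
\end{equation}
In the same iterated limit, $\int_{\T^n}F\circ y_{\mathbf M}$ tends to $\int_{\T^r}F$.

Both statements extend to finite sums of such products. Taking one product for each
cube of $E$, we find a sum $F$ with $0\leq F\leq1_E$ and $\int F\,d\nu>\nu(E)/2$. Now
choose $M_1,\dots,M_r$ successively large, and set $A=A_{\mathbf M}$ and
$f=F\circ y_{\mathbf M}$.
\end{proof}

\section{Triangular factorization: proof of Proposition \ref{tower}}
\label{construction}

The proof has three parts. We first construct a block of $d$ laminations whose
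coefficients stay close to the identity, although the sum of the squares of the
biases is of order $d^{2\beta}$. Next we find a set $G\subset\T^d$ that is
exponentially small for Lebesgue measure and has almost full measure for $\nu$.
Finally we repeat the block $m$ times without leaving the ball $\nor{B-I}\leq\kappa$.
For this we use two groups of coordinates, each of which restores the other to its
initial state on the set $G$.

Fix $\varepsilon>0$ with $\sin\pi\beta+2\varepsilon<\kappa$. Let $\Lambda$ be the
lower triangular $d\times d$ Toeplitz matrix whose first column consists of the
Taylor coefficients of $(1-z)^{-\beta}$. Let $U$ be the upper triangular Toeplitz
matrix whose first row consists of the Taylor coefficients of $(1-z)^\beta$. Both
have ones on the diagonal. Define $v,\gamma\in\R^d$ by
$$
v=\varepsilon d^{-1/2}(1,\dots,1),\qquad U^T\gamma=v .
$$

\begin{lema}
\label{toeplitz}
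We have $\nor{a\Lambda U-I}\leq\sin\pi\beta$. Moreover
$0<\gamma_k\leq2\varepsilon d^{\beta-1/2}$ for all $k$, and
$$
K^2:=\sum_{k=1}^d\gamma_k^2\geq\tfrac12\varepsilon^2d^{2\beta}.
$$
\end{lema}

\begin{proof}
Write $\omega=\pi\beta$, and let $\mathcal T(\phi)$ be the Toeplitz operator on
$\ell^2(\mathbb N)$ with symbol $\phi$. For $0<\rho<1$ put $h=(1-\rho z)^\beta$ and
$S=\mathcal T(h/\bar h)$. Since $h$ and $1/h$ are bounded and analytic,
$$
S=\mathcal T(1/\bar h)\,\mathcal T(h),\qquad S^{-1}=\mathcal T(1/h)\,\mathcal T(\bar h).
$$
The symbol $h/\bar h$ has modulus one and argument in $(-\omega,\omega)$. Hence
$|h/\bar h-\sec\omega|\leq\tan\omega$, and so $\nor{S-\sec\omega}\leq\tan\omega$.
The last inequality means that
$$
\nor{Sw}^2-2\sec\omega\,\operatorname{Re}(Sw,w)+\nor w^2\leq0\qquad\text{for all }w.
$$
This condition is symmetric in $S$ and $S^{-1}$. Thus
$\nor{aS^{-1}-I}\leq\sin\omega$. As $\mathcal T(1/h)$ is lower triangular, the upper
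left $d\times d$ corner of $S^{-1}$ is the product of the corners of its two factors.
That product tends to $\Lambda U$ as $\rho\to1$, which proves the first claim.

The first row of the Toeplitz matrix $U^{-1}$ consists of the Taylor coefficients of
$(1-z)^{-\beta}$. The sum of the first $k$ of them is the coefficient of $z^{k-1}$ in
$(1-z)^{-1-\beta}$. Therefore
$$
\gamma_k=\varepsilon d^{-1/2}\prod_{i=1}^{k-1}\Big(1+\frac\beta i\Big).
$$
Since $(1+1/i)^\beta\leq1+\beta/i\leq e^{\beta/i}$, the product lies between
$k^\beta$ and $2k^\beta$. It remains to note that
$\sum_{k\leq d}k^{2\beta}\geq d^{1+2\beta}/2$.
\end{proof}

We now define the block, which acts on $\R^d\oplus\R e_0$. Put
$$
\ell_j=a\Lambda e_j+\gamma_je_0,\qquad w_j=U^Te_j,\qquad1\leq j\leq d.
$$
Both vectors have zero components along $e_1,\dots,e_{j-1}$. Their components along
$e_j$ are $a$ and $1$, respectively, and $w_j\cdot e_0=0$. For $y\in\T^d$ let $D=D(y)$
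be the diagonal matrix with $De_j=s(y_j)e_j$ and $De_0=e_0$. For $1\leq k\leq d+1$
define
$$
Z_k(y):=a\sum_{1\leq j<k}e_j\otimes e_j+\sum_{k\leq j\leq d}D\ell_j\otimes Dw_j .
$$
Then $Z_k$ depends only on $y_k,\dots,y_d$, and $Z_ke_0=0$. The two extreme matrices
are
\begin{equation}
\label{extreme}
Z_1=D(a\Lambda U)D+e_0\otimes Dv,\qquad Z_{d+1}=aI_d,
\end{equation}
where $I_d$ is the projection onto $\R^d$.

\begin{lema}
\label{schur}
For $1\leq k\leq d$ we have $e_k\cdot Z_ke_k=a$ and $e_0\cdot Z_ke_k=\gamma_ks(y_k)$.
Formula \eqref{lam}, applied to $Z_k$ as a function of $y_k$, gives $Z_{k+1}$.
\end{lema}

\begin{proof}
Write $s=s(y_k)$. Then $D\ell_k=ase_k+\ell'$ and $Dw_k=se_k+w'$, where $\ell'$ and
$w'$ are orthogonal to $e_k$ and independent of $y_k$. The other terms of $Z_k$ do
not depend on $y_k$, and their $k$-th rows and columns vanish. Hence
$$
Z_ke_k=ae_k+s\ell',\qquad Z_k^Te_k=ae_k+asw' .
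$$
This gives the two entries, because $\ell'\cdot e_0=\gamma_k$. Since $\av s=0$ and
$s^2=1$, the mean of $D\ell_k\otimes Dw_k$ is $ae_k\otimes e_k+\ell'\otimes w'$, while
the term subtracted in \eqref{lam} is $\ell'\otimes w'$.
\end{proof}

Put $c=\varepsilon^2/64$ and $\delta=\exp(-cd^{2\beta})$. Since $\beta<1/2$, Lemma
\ref{toeplitz} allows us to choose $d_0$ so that, for $d\geq d_0$,
\begin{equation}
\label{dlarge}
\max_k\gamma_k\leq\gamma_0(a),\qquad\delta\leq\tfrac13,\qquad
(1+3\delta)(\sin\pi\beta+2\varepsilon)\leq\kappa .
\end{equation}
Let $\nu^d=\nu_{\gamma_1}\otimes\dots\otimes\nu_{\gamma_d}$.

\begin{lema}
\label{goodset}
There is a grid set $G\subset\T^d$ with $|G|\leq\delta$ and $\nu^d(G)\geq1-2\delta$.
\end{lema}

\begin{proof}
Consider $X(y)=\sum_k\gamma_k\cos y_k$. Its mean is zero for Lebesgue measure, and at
least $K^2/2$ for $\nu^d$, by Lemma \ref{cell}(iii). For both measures the summands
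are independent and the $k$-th takes values in $[-\gamma_k,\gamma_k]$. By Hoeffding's
inequality \cite{H}, a deviation from the mean by $\tau$ or more, in a given
direction, has probability at most $\exp(-\tau^2/2K^2)$. For $\tau=K^2/4$ this is
$\exp(-K^2/32)\leq\delta$. So the open set $O=\{X>K^2/4\}$ satisfies $|O|\leq\delta$
and $\nu^d(O)\geq1-\delta$. The faces of all grid cubes are $\nu^d$-null. We may
therefore take for $G$ the union of those cubes of a sufficiently fine grid which are
contained in $O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Select two disjoint groups of $d$ coordinates among $x_1,\dots,x_n$, and number them
modulo two. Let $\Pi$ be the projection onto the span of $e_0$ and of the remaining
coordinate vectors. If $Z$ is a matrix on $\R^d\oplus\R e_0$, let $Z^{[i]}$ be its
copy acting on group $i$ and $e_0$, extended by zero to $\R^{n+1}$.

The tower has height $r=md$. Its variables are divided into $m$ rounds
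$y^1,\dots,y^m\in\T^d$. Within round $i$ they are listed in the order
$y^i_d,y^i_{d-1},\dots,y^i_1$. The direction assigned to $y^i_k$ is the $k$-th
coordinate of group $i$. We start from
$$
B_0=\Pi+Z_{d+1}^{[1]}+Z_{d+1}^{[2]} .
$$

Suppose that $y^1,\dots,y^{i-1}\in G$. Let $Y_*=Z_1(y^{i-1})$ if $i>1$, and
$Y_*=Z_{d+1}$ if $i=1$. Define a step function of $y^i$ by
$$
Y(y^i)=
\begin{cases}
Z_{d+1},&y^i\in G,\\[2pt]
\dfrac{Y_*-|G|Z_{d+1}}{1-|G|},&y^i\notin G.
\end{cases}
$$
Its mean is $Y_*$. Let $Y_k$ be the mean of $Y$ over $y^i_1,\dots,y^i_{k-1}$, so that
$Y_1=Y$ and $Y_{d+1}=Y_*$. For $1\leq k\leq d+1$ put
\begin{equation}
\label{round}
B^{i,k}:=\Pi+Z_k(y^i)^{[i]}+Y_k^{[i+1]} .
\end{equation}
For $k\leq d$, the matrix $B^{i,k}$ is the member of the tower whose last variable is
$y^i_k$. If some $y^i$ is not in $G$, take the first such $i$ and let all later
members of the tower be equal to $B^{i,1}$.

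Let us verify the lamination identities. They are trivial after a round with
$y^i\notin G$. In \eqref{round}, the rows and columns of $\Pi$ and $Y_k^{[i+1]}$ that
belong to group $i$ vanish. Lamination in a direction of group $i$ thus replaces
these two terms by their means. By Lemma \ref{schur}, laminating $B^{i,k}$ in $y^i_k$
gives $B^{i,k+1}$. Moreover $B^{1,d+1}=B_0$. For $i>1$, since $y^{i-1}\in G$ and the
groups $i-1$ and $i+1$ coincide,
$$
B^{i,d+1}=\Pi+Z_{d+1}^{[i]}+Z_1(y^{i-1})^{[i+1]}=B^{i-1,1}.
$$
So consecutive rounds fit together.

Next we estimate $B_r$. Each of its values has the form
$\Pi+Z_1^{[i]}+Y^{[i+1]}$. Use \eqref{extreme}, Lemma \ref{toeplitz} and the
inequality $1-a\leq\sin\pi\beta$. They show that $Z_1-I_d$ and $Z_{d+1}-I_d$ each
consist of a $d\times d$ block of norm at most $\sin\pi\beta$ and an $e_0$-row of
length at most $\varepsilon$. For $Y-I_d$ the same is true with the additional factor
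$(1+\delta)/(1-\delta)\leq1+3\delta$. The two $d\times d$ blocks act on orthogonal
subspaces. Hence, by \eqref{dlarge},
$$
\nor{B_r-I}\leq(1+3\delta)(\sin\pi\beta+2\varepsilon)\leq\kappa .
$$
In particular $B_r$ is elliptic. Lamination preserves ellipticity, so all $B_j$ are
elliptic and we have indeed constructed a tower.

Finally, let $E=G^m$. For points of $E$ every member of the tower after $B_0$ is
given by \eqref{round}. By Lemma \ref{schur}, and because $B^{i,k}e_0=e_0$, the
submatrix of $B^{i,k}$ belonging to the current direction and $e_0$ is
$P_{\gamma_k}(y^i_k)$. Thus $E$ is biased, and $\nu$ is the product of $m$ copies of
$\nu^d$. Lemma \ref{goodset} gives $|E|\leq\delta^m$ and $\nu(E)\geq(1-2\delta)^m$.
\end{proof}

\section{Removing periodicity: proof of Proposition \ref{glue}}
\label{gluing}

The value $J_A(f)$ is continuous under almost everywhere convergence of coefficients
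that satisfy \eqref{close}. Since $\mathcal C$ is closed and convex, we may mollify
and assume that each $A_m$ is smooth. We may also assume that
$J_m:=J_{A_m}(f_m)>0$.

Fix $m$. Regard $A_m$, $f_m$ and the corresponding solution $u$ in the slab as
periodic in $x\in\R^n$. By the maximum principle, $0\leq u\leq1$. For a large integer
$R$ let $Q=(-\pi R,\pi R)^n$. Choose $\zeta\in C_c^\infty(2Q)$ with $0\leq\zeta\leq1$
and $\zeta=1$ on $Q$. Let $\tilde A$ be any matrix function on $\R^n$ that satisfies
\eqref{close} and equals $A_m$ on $Q$. Let $\tilde u\geq0$ be the solution in the
half-space for $\tilde A$ with data $\zeta f_m$.

The function $w=(u-\tilde u)^+$ is a subsolution in $Q\times(0,1)$. It takes values
in $[0,1]$ and vanishes continuously at $t=0$ and at $t=1$. Let
$\eta(x)=\min\{1,\operatorname{dist}(x,\R^n\setminus Q)\}$. The Poincar\'e inequality
in $t$ and Caccioppoli's inequality give
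$$
\int_0^1\!\!\int_Q\eta^2w^2\leq\int_0^1\!\!\int_Q\eta^2|\nabla w|^2
\leq C\int_Q|\nabla\eta|^2\leq CR^{n-1},
$$
where $C$ depends only on $n$ and $\kappa$. As $\eta=1$ on $Q$ outside a set of
measure $O(R^{n-1})$, the mean of $w$ over $Q\times(0,1)$ is at most $CR^{-1/2}$.

The mean of $u$ over $Q\times(0,1)$ is $J_m$. Fix $R=R_m$ so large that
$CR^{-1/2}\leq J_m/2$; this choice does not depend on $\tilde A$. Then, for some
$t\in(0,1)$, the mean of $\tilde u(\cdot,t)$ over $Q$ is at least $J_m/2$. For
$1\leq p\leq p_0$ we get
$$
\nor{\tilde u(\cdot,t)}_p\geq\tfrac12|Q|^{1/p}J_m,\qquad
\nor{\zeta f_m}_p\leq2^n|Q|^{1/p}\nor{f_m}_{L^{p_0}(\T^n)} .
$$
Consequently, any constant in \eqref{dirichlet} for $\tilde A$ is at least
\begin{equation}
\label{lower}
2^{-n-1}\,\frac{J_m}{\nor{f_m}_{L^{p_0}(\T^n)}} .
\end{equation}

The best constant in \eqref{dirichlet} is invariant under translations and dilations
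of the coefficients. Take pairwise disjoint closed cubes in the punctured unit ball
which converge to the origin. On the $m$-th of them let $A$ be the translated and
dilated copy of the restriction of $I+\zeta(A_m-I)$ to $2Q$. Elsewhere let $A=I$.
Then $A$ takes values in $\mathcal C$ and is smooth away from the origin. The lower
bound \eqref{lower} applies to it for every $m$, and by \eqref{blowup} no finite
constant is possible. \qed

\end{document}
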